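\documentclass[12pt]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\IC}{\mathbb C}
\newcommand{\IR}{\mathbb R}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\IP}{\mathbb P}
\newcommand{\IT}{\mathbb T}
\newcommand{\BH}{\mathbf H}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\dv}{div}

\title{Optimal degenerations of Fano covers of toric manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the optimal degenerations of general Fano covers of toric manifolds defined by equations of a common degree $p\ge2$, in every dimension. This class contains the general Fano cyclic covers, and no continuous symmetry is assumed. The $\BH$-minimizer is the minimum point of an explicit convex function attached to two polytopes, and the degeneration is cut out by the initial forms of the equations. We identify the limit of the K\"ahler-Ricci flow for covers of Fermat type, and for very general covers when $p\ge3$. We also decide when the $\BH$-minimizer computes the $\delta$-invariant. As an application, we find indecomposable Fano manifolds with finite automorphism group whose $\BH$-minimizer has any prescribed rational rank, and for which both steps of the two-step degeneration are non-trivial.
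\end{abstract}

\maketitle

\section{Introduction}

The Hamilton-Tian conjecture \cite{Tia97}, now a theorem \cite{TZ16,Bam18,CW20}, says that the normalized K\"ahler-Ricci flow on a Fano manifold $X$ converges to a K\"ahler-Ricci soliton on a possibly singular Fano variety. The limit is reached algebraically in two steps \cite{CSW18,HL24,BLXZ23}. First, the valuation minimizing the $\BH$-functional of \cite{TZZZ13,DS20} degenerates $X$ to a weighted K-semistable variety, which we call the \emph{optimal degeneration}. This variety then has a unique weighted K-polystable degeneration, which we call the \emph{soliton limit}.

The theory does not say what these varieties are. Miao and Wang \cite{MW24} record the following problem of Tian, and ask a related question.

\medskip
\noindent\textbf{Tian's problem.} Given a K-unstable Fano manifold, determine its optimal degeneration.

\smallskip
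\noindent\textbf{Question} (\cite[Question 1.1]{MW24})\textbf{.} When does the $\BH$-minimizer also compute the $\delta$-invariant?
\medskip

Most of the known answers rely on a large group action. Toric Fano manifolds carry solitons \cite{WZ04}, there is an existence criterion in complexity one \cite{IS17}, and the limit is known for group compactifications and spherical manifolds \cite{LL23,TZ24,WZ26}. The first examples with discrete automorphism group are the threefolds of family No.~2.23, treated in \cite{MW24} by weighted Abban-Zhuang estimates; see also \cite{Wan24}. In this paper we answer both the problem and the question, by one formula, for a class of Fano manifolds of arbitrary dimension and Picard rank.

Let $Y$ be a smooth projective toric variety with torus $T$, character lattice $M$ and cocharacter lattice $N$. Let $D=\sum_\rho D_\rho$ be its toric boundary, where $\rho\in N$ runs over the primitive ray generators. Fix an integer $p\ge2$ and nef toric divisors $A_1,\dots,A_c\not\sim0$ such that
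\[
L=D-(p-1)(A_1+\dots+A_c)
\]
is ample. Let $E$ be the total space of $\bigoplus_j\mathcal O_Y(A_j)$, with fiber coordinates $w_1,\dots,w_c$. For general
\[
F=(F_1,\dots,F_c)\in W:=\bigoplus_jH^0(E,pA_j),
\]
the zero locus $X=\{F=0\}\subseteq E$ is a Fano manifold. The projection $\pi\colon X\to Y$ is finite of degree $p^c$, and $-K_X=\pi^*L$.

We say that $F$ is of \emph{Fermat type} if $F_j=w_j^p-[p]^*f_j$, where $[p]\colon Y\to Y$ is the $p$-th power map, $f_j\in H^0(Y,A_j)$, and $D+\sum_j\dv f_j$ has simple normal crossings. Such $F$ exist by Bertini's theorem.

Let $P,\Pi_j\subseteq M_\IR$ be the polytopes of $L$ and $A_j$. Put $\Pi=\sum_j\Pi_j$, $\psi_j(\xi)=\min_{\Pi_j}\la\cdot,\xi\ra$ and $\psi=\sum_j\psi_j$. The function
\[
\Phi(\xi)=-(p-1)\psi(\xi)+\log\Big(\frac1{\vol P}\int_Pe^{-\la u,\xi\ra}\,du\Big),\qquad \xi\in N_\IR,
\]
is strictly convex and proper. Denote its minimum point by $\xi_0$. For $\xi\in N_\IR$, give the monomial $\chi^uw^\alpha$ the $\xi$-\emph{weight} $\la u,\xi\ra+\sum_j\alpha_j\psi_j(\xi)$. Let $X_\xi\subseteq E$ be defined by the terms of lowest $\xi$-weight of the $F_j$.

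\begin{thm}\label{thm:main}
There is a Zariski open set $U\subseteq W$, containing every $F$ of Fermat type, with the following property. For $F\in U$, the $\xi_0$-weight induces the $\BH$-minimizer of $X$, the $\BH$-invariant is $h(X)=\Phi(\xi_0)$, and the optimal degeneration of $X$ is $(X_{\xi_0},\xi_0)$.
\end{thm}

Since $U$ contains the Fermat members, the theorem applies to the general member of any irreducible subfamily containing one of them. In particular, it applies to the general cyclic cover $w^p=f$.

To describe the second step, let $b(\xi)$ be the barycenter of $P$ for the measure $e^{-\la u,\xi\ra}du$. The point $q=-b(\xi_0)/(p-1)$ lies in $\Pi$. Let $\Theta$ be the face of $\Pi$ containing $q$ in its relative interior. Choose $\eta\in N$ whose minimum on $\Pi$ is attained exactly on $\Theta$.

\begin{thm}\label{thm:limit}
Assume that $F$ is of Fermat type, or that $p\ge3$ and $F$ is very general. Then $(X_\eta,\xi_0)$ is weighted K-polystable, and it is the limit of the K\"ahler-Ricci flow on $X$.
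\end{thm}

For $c=0$ this is the theorem of Wang and Zhu \cite{WZ04}. The next result answers the question of Miao and Wang for our class. Write $L=\sum_\rho\ell_\rho D_\rho$, and put
\[
\sigma_\rho(\xi)=\la b(\xi),\rho\ra+\ell_\rho,\qquad \sigma=\max_\rho\sigma_\rho(0).
\]

\begin{thm}\label{thm:delta}
For $F$ general or of Fermat type, $X$ is K-semistable if and only if $\sigma\le1$. If $\sigma>1$, then $\delta(X)=1/\sigma$. In this case the $\BH$-minimizer computes $\delta(X)$ if and only if $\sigma_\rho(0)=\sigma$ for every ray $\rho$ of the smallest cone of the fan containing $\xi_0$.
\end{thm}

Here is the simplest instance. For $p=2$, the K-instability was found by Delcroix \cite{Del22}.

\begin{cor}\label{cor:hyp}
Let $V\subseteq\IP^{n+1}$ be a general hypersurface of degree $p$, where $n\ge3$ and $2\le p\le n$. Let $X$ be its blowup along a general linear section $Z$ of codimension two. Then $X$ is K-unstable if and only if $2(n+1-p)^2>n(n+1)$. In this case the exceptional divisor computes $\delta(X)$ and, after rescaling, minimizes $\BH$. The optimal degeneration is the blowup along $Z$ of the cone over $Z$ with vertex a line.
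\end{cor}

In family No.~2.23 the $\BH$-minimizer is divisorial and the second step is trivial \cite{MW24}. A finite automorphism group forces neither property.

\begin{thm}\label{thm:rank}
For every $r\ge1$ there is a Fano manifold $X$ such that:
\begin{enumerate}
\item $\Aut(X)$ is finite and $X$ is not a product;
\item the $\BH$-minimizer has rational rank $r$, and for $r\ge2$ it does not compute $\delta(X)$;
\item $X$, its optimal degeneration and its soliton limit are pairwise non-isomorphic.
\end{enumerate}
\end{thm}

The proof uses no flags and no numerical estimates. On a Fermat member, the $\BH$-minimizer is invariant under the $p$-torsion of $T$. This invariance divides by $p$ the non-toric part of every weighted basis type divisor (Proposition \ref{prop:basis}). The branch divisor has coefficient $1-1/p$, so it uses exactly the room that is left.

Several ingredients come from earlier work. Fermat covers have long been used to construct K\"ahler-Einstein metrics \cite{Tia87,AGP06,Zhu21}. For recent results on general complete intersections and on double covers of scrolls, see \cite{CDG26,ACD+26}. The degeneration of basis type divisors to toric ones follows Blum and Jonsson \cite{BJ20}, and the comparison of $\BH$ with a weighted threshold follows \cite{BLXZ23}.

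We do not solve Tian's problem in general, nor for all threefolds. We also make no claim about the members outside $U$, where the $\BH$-invariant may drop, as it does in family No.~2.23.

\section{Preliminaries}

We work over $\IC$. For a log Fano pair $(X,\Delta)$ we write $R_k=H^0(X,-k(K_X+\Delta))$ for $k$ sufficiently divisible, $R=\bigoplus_kR_k$ and $N_k=\dim R_k$. The log discrepancy of a valuation $v$ is denoted by $A(v)=A_{X,\Delta}(v)$.

\subsection{Weighted K-stability}

Let a torus $\IT$ act on $(X,\Delta)$, and let $\xi$ be a real cocharacter of $\IT$. For a $\IT$-invariant valuation $v$, choose a basis of $R_k$ which is compatible with the filtration of $v$ and consists of eigenvectors $s$, of weights $\lambda_s$. Put
\[
S^g(v)=\lim_{k\to\infty}\frac{\sum_se^{-\la\lambda_s,\xi\ra/k}\,v(s)/k}{\sum_se^{-\la\lambda_s,\xi\ra/k}}.
\]
For $\xi=0$ this is the usual $S(v)$, and $\delta(X,\Delta)=\inf_vA(v)/S(v)$. We write $\wt_\zeta$ for the valuation induced by a real cocharacter $\zeta$ of $\IT$.

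\begin{thm}[\cite{HL23,BLXZ23}]\label{thm:known1}
Let $v$ range over the $\IT$-invariant quasi-monomial valuations.
\begin{enumerate}
\item $(X,\Delta,\xi)$ is weighted K-semistable if and only if $A(v)\ge S^g(v)$ for all $v$. If moreover equality holds only for the valuations $\wt_\zeta$, it is weighted K-polystable. If it is semistable but not polystable, then equality holds for the valuation of some non-product $\IT$-equivariant special test configuration.
\item $(X,\Delta,\xi)$ is weighted K-polystable if and only if it admits a K\"ahler-Ricci soliton. In that case the centralizer of $\IT$ in $\Aut(X,\Delta)$ is reductive.
\item If it is weighted K-polystable and $\IT$ is a maximal torus, then there is $\epsilon_0>0$ such that every $v$ has a twist $v_\zeta$ with $S^g(v_\zeta)\le(1-\epsilon_0)A(v_\zeta)$.
\end{enumerate}
\end{thm}

\subsection{$\BH$-invariants and optimal degenerations}

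For a valuation $v$ with $A(v)<\infty$, choose bases of the $R_k$ compatible with $v$, and put
\[
\tilde\beta(v)=A(v)+\lim_{k\to\infty}\log\Big(\frac1{N_k}\sum_se^{-v(s)/k}\Big).
\]
The $\BH$-invariant equals $h(X,\Delta)=\inf_v\tilde\beta(v)$, where the trivial valuation is allowed.

\begin{thm}[\cite{CSW18,HL24,BLXZ23,BLX22}]\label{thm:known2}\leavevmode
\begin{enumerate}
\item $\tilde\beta$ has a unique minimizer, the $\BH$-minimizer. It is quasi-monomial, and its associated graded ring defines a weighted K-semistable log Fano triple.
\item A triple $(X,\Delta,\xi)$ is weighted K-semistable if and only if $\wt_\xi$ is the $\BH$-minimizer.
\item In a $\IQ$-Gorenstein family of log Fano pairs, $h$ and $\min\{1,\delta\}$ are constructible and lower semicontinuous.
\item A weighted K-semistable triple has a unique weighted K-polystable equivariant special degeneration. For the optimal degeneration of a Fano manifold, this is the limit of the K\"ahler-Ricci flow.
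\end{enumerate}
\end{thm}

By (2) and (3), weighted K-semistability is open in $\IT$-equivariant families, since $\tilde\beta(\wt_\xi)$ is locally constant.

\subsection{Toric notation}

We have $A_j=-\sum_\rho\psi_j(\rho)D_\rho$ and
\[
\ell_\rho=1+(p-1)\psi(\rho),\qquad P=\{u\mid\la u,\rho\ra\ge-\ell_\rho\text{ for all }\rho\}.
\]
The functions $\psi_j$ are linear on the cones of the fan. We identify $\xi\in N_\IR$ with a toric valuation, and put $\ell(\xi)=-\min_P\la\cdot,\xi\ra$. Then
\begin{equation}\label{eq:ell}
\ell(\xi)=A_Y(\xi)+(p-1)\psi(\xi).
\end{equation}
We denote by $\Pi_j^\xi$ the face of $\Pi_j$ where $\xi$ is minimal, so that $\Pi^\xi=\sum_j\Pi_j^\xi$.

Let $v$ be a quasi-monomial valuation on $Y$ or on a finite cover of $Y$. We write $a(v)\ge0$ for the log discrepancy of $v|_{\IC(Y)}$ with respect to $(Y,D)$, and set $\tau(v)=\sum_\rho v(D_\rho)\rho$. Then $v(\chi^u)=\la u,\tau(v)\ra$. Moreover, $a(v)=0$ exactly when $v|_{\IC(Y)}$ is the toric valuation $\tau(v)$.

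\section{Optimal degenerations of Fano covers}

We show that $\tilde\beta$ takes the value $\Phi(\xi_0)$ on a general cover, and that it is at least $\Phi(\xi_0)$ on a Fermat cover. Semicontinuity then gives Theorem \ref{thm:main}.

\subsection{Initial degenerations}\label{ss:init}

Write $\alpha\cdot A=\sum_i\alpha_iA_i$. Then
\[
H^0(E,pA_j)=\bigoplus_\alpha w^\alpha H^0(Y,pA_j-\alpha\cdot A).
\]
Give $w_i$ the degree $A_i\cdot L^{\dim Y-1}>0$. Every term of $F_j$ has degree at most that of $w_j^p$, with equality only if $pA_j\sim\alpha\cdot A$. So $W$ is finite dimensional. In the toric charts of $E$, the part of $F_j$ of top degree is a polynomial $F_j^{\rm top}\in\IC[w]$, independent of the chart.

Let $I=\{0,\dots,p-1\}^c$. Let $W^\circ\subseteq W$ be the open set where the $w^\alpha$, $\alpha\in I$, form a basis of $\IC[w]/(F^{\rm top})$. It contains the Fermat members. For $F\in W^\circ$, the $F_j^{\rm top}$ form a regular sequence. Hence the products $w^\alpha F^\beta$, with $\alpha\in I$ and $\beta\in\mathbb N^c$, are locally an $\mathcal O_Y$-basis of $\mathcal O_E$. So $X\to Y$ is finite and flat, and $R_k=H^0(X,k\pi^*L)$ has the basis
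\begin{equation}\label{eq:basis}
\chi^uw^\alpha,\qquad\alpha\in I,\quad\la u,\rho\ra+\textstyle\sum_j\alpha_j\psi_j(\rho)\ge-k\ell_\rho\ \text{ for all }\rho.
\end{equation}
The points $u/k$ equidistribute in $P$ as $k\to\infty$. Adjunction gives $-K_X=\pi^*L$.

Every monomial of $H^0(E,pA_j)$ has $\xi$-weight at least $p\psi_j(\xi)$, since this holds on the rays. Let $F_j^\xi$ be the sum of the terms of $F_j$ of weight exactly $p\psi_j(\xi)$, so that $X_\xi=\{F^\xi=0\}$. These terms include those of top degree. Hence $F^\xi\in W^\circ$.

\begin{lem}\label{lem:val}
Let $F\in W^\circ$. Assume that $X$ is smooth and connected, that $\pi$ is \'etale over the $T$-fixed points, and that $X_\xi$ is integral. Then the $\xi$-weight induces a valuation $v_\xi$ on $X$, with $\operatorname{Proj}\gr_{v_\xi}R=X_\xi$ and
\[
A(v_\xi)=A_Y(\xi),\qquad S(v_\xi)=\la b(0),\xi\ra+\ell(\xi),\qquad\tilde\beta(v_\xi)=\Phi(\xi).
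\]
\end{lem}

\begin{proof}
The elements $\chi^uw^\alpha F^\beta$ with $\alpha\in I$ form a basis of $\IC[M][w]$, and so do their initial forms. Hence the quotient of the weight filtration on $\IC[M][w]/(F)$ is diagonal in the basis $\chi^uw^\alpha$, and its associated graded ring is $\IC[M][w]/(F^\xi)$. This ring is a domain, so the filtration is a valuation $v_\xi$ extending $\xi$.

On a section \eqref{eq:basis}, the value of $v_\xi$ is its $\xi$-weight plus $k\ell(\xi)$. This gives the claims about $\gr_{v_\xi}R$ and $S$. Every closed toric stratum contains a fixed point, so $\pi$ is \'etale over the center of $\xi$. Hence $A(v_\xi)=A_Y(\xi)$, and the last formula follows from \eqref{eq:ell}.
\end{proof}

\subsection{The soliton candidate}

\begin{lem}\label{lem:Phi}\leavevmode
\begin{enumerate}
\item $\Phi$ is strictly convex and proper. A point $\xi$ minimizes it if and only if $-b(\xi)/(p-1)\in\Pi^\xi$.
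\item For every $\rho$, we have $\sigma_\rho(\xi_0)=1-(p-1)\big(\la q,\rho\ra-\psi(\rho)\big)\in(0,1]$.
\item Suppose that $q\in\Pi^\theta$. Then $\min_{\Pi_j^\theta}\la\cdot,\rho\ra=\psi_j(\rho)$ for all $j$ and $\rho$, and $\dim\Pi_j^\theta>0$.
\end{enumerate}
\end{lem}

\begin{proof}
The logarithmic term of $\Phi$ is strictly convex with gradient $-b(\xi)$. The function $-\psi$ is convex with subdifferential $-\Pi^\xi$. By \eqref{eq:ell}, $\Phi(t\xi)/t\to A_Y(\xi)$ as $t\to\infty$, and this is positive for $\xi\ne0$. This proves (1).

Part (2) holds because $q\in\Pi$ and $b(\xi_0)$ is an interior point of $P$.

For (3), write $q=\sum_jq_j$ with $q_j\in\Pi_j^\theta$. By (2), we have $0\le\la q_j,\rho\ra-\psi_j(\rho)<1$. The minimum in question is an integer between $\psi_j(\rho)$ and $\la q_j,\rho\ra$, so it equals $\psi_j(\rho)$. If $\Pi_j^\theta$ were a point, this would give $A_j\sim0$.
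\end{proof}

The hypothesis of (3) holds for $\theta=0$, $\xi_0$ and $\eta$.

\subsection{Log discrepancies on Fermat covers}

In this subsection and the next, $F$ is of Fermat type and $q\in\Pi^\theta$. Then $X_\theta$ is given by $w_j^p=[p]^*f_j^\theta$, where $f_j^\theta$ is the part of $f_j$ supported on $\Pi_j^\theta$. The finite group $\Gamma=T[p]\times\mu_p^c$ acts on $X_\theta$. Put $\psi^\theta(\xi)=\min_{\Pi^\theta}\la\cdot,\xi\ra$.

\begin{lem}\label{lem:disc}
$X_\theta$ is a klt Fano variety. For a quasi-monomial valuation $v$ on $X_\theta$ and $\tau=\tau(v)$, we have
\begin{align}
A_{X_\theta}(v)&\ge\frac{a(v)}p+v(D)-(p-1)\big(\psi^\theta(\tau)-\psi(\tau)\big)\label{eq:A1}\\
&=\frac{a(v)}p+\sum_\rho\sigma_\rho(\xi_0)v(D_\rho)+(p-1)\big(\la q,\tau\ra-\psi^\theta(\tau)\big).\label{eq:A2}
\end{align}
All three terms in \eqref{eq:A2} are non-negative.
\end{lem}

\begin{proof}
Restrict the normal crossing condition to the torus orbits. It says that for every $\zeta\in N_\IR$ the hypersurfaces $\{f_j^\zeta=0\}\subseteq T$ are smooth and meet transversally. It also says that the vertex coefficients of the $f_j$ are non-zero. Since $[p]$ is \'etale on $T$, the same holds for the $[p]^*f_j^\zeta$.

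Let $B_j\in|pA_j|$ be the divisor of $[p]^*f_j^\theta$, and let $B=\sum_jB_j$. By Lemma \ref{lem:Phi}(3), each $B_j$ is non-empty and has no toric component. So $B$ is reduced. Hence $X_\theta$ is integral and normal, and $K_{X_\theta}=\pi^*(K_Y+(1-\frac1p)B)$.

Take a smooth toric modification $Y'\to Y$ whose fan refines the normal fan of $\Pi^\theta$. Faces of $\Pi^\theta$ are faces of $\Pi$, so the strict transform $B'$ of $B$ has simple normal crossings with the toric boundary of $Y'$. Therefore $v(B')\le a(v)$. We also have
\[
v(B)=v(B')+p\big(\psi^\theta(\tau)-\psi(\tau)\big),\qquad A_{X_\theta}(v)=a(v)+v(D)-\Big(1-\frac1p\Big)v(B).
\]
These give \eqref{eq:A1}, and Lemma \ref{lem:Phi}(2) gives \eqref{eq:A2}. The last term of \eqref{eq:A2} is non-negative because $q\in\Pi^\theta$. The sum of the first two is positive for non-trivial $v$, so $X_\theta$ is klt.
\end{pr```latex
oof}

\subsection{Estimating weighted basis type divisors}

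Fix a total order on $M$ compatible with addition. The \emph{initial term} of a Laurent polynomial is its smallest term for this order.

\begin{lem}\label{lem:key}
Let $\varphi_1,\dots,\varphi_m\in\IC[pM]$ have initial term $1$, and let $a_1,\dots,a_m>0$. Suppose that $-\sum_ia_i\ord_{D_\rho}(\varphi_i)\le\kappa$ for all $\rho$. Then every quasi-monomial valuation $v$ on $Y$ satisfies
\[
\sum_ia_i\,v(\varphi_i)\le\frac\kappa p\,a(v).
\]
\end{lem}

\begin{proof}
By approximation, we may assume that $\kappa$ and the $a_i$ are positive rational numbers. Write $\varphi_i=[p]^*\phi_i$. Then $\ord_{D_\rho}\varphi_i=p\ord_{D_\rho}\phi_i$, so the divisor
\[
\Delta=D+\frac p\kappa\sum_ia_i\dv(\phi_i)
\]
is effective.

Choose $\zeta\in N$ positive on all the non-zero exponents of the $\phi_i$. The one-parameter subgroup $\zeta$ degenerates each $\phi_i$ to $1$, and hence degenerates $\Delta$ to $D$. Log canonicity is an open condition, so $(Y,\Delta)$ is lc.

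Apply this to the valuation $v'=v\circ[p]^*$. We get $\frac p\kappa\sum_ia_iv(\varphi_i)\le a(v')$. Finally, $a(v')=a(v)$ because $[p]^*(K_Y+D)=K_Y+D$.
\end{proof}

Now fix $\xi\in N_\IR$, and choose the order on $M$ to refine $\la\cdot,\xi\ra$. Let $v$ be a quasi-monomial valuation on $X_\theta$, and let $k$ be divisible by $p$. Each $\Gamma$-eigenspace of $R_k$ is spanned by the monomials \eqref{eq:basis} with $\alpha$ and $u\bmod pM$ fixed.

Any two filtrations of a vector space have a common compatible basis. So each eigenspace has a basis which is compatible with $v$ and whose members have distinct initial terms. Its members can be written as
\begin{equation}\label{eq:s}
s=\chi^{u_s}w^{\alpha_s}\varphi_s,\qquad\varphi_s\in\IC[pM]\text{ with initial term }1,
\end{equation}
and each monomial of the eigenspace occurs exactly once as $\chi^{u_s}w^{\alpha_s}$.

Let $\mathcal B_k$ be the resulting basis, either of $R_k$ or of $R_k^\Gamma$. Define probability weights on it by
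\[
\omega_s=\frac{e^{-\la u_s,\xi\ra/k}}{\sum_{s'\in\mathcal B_k}e^{-\la u_{s'},\xi\ra/k}}.
\]

\begin{prop}\label{prop:basis}
With $\kappa=\max_\rho\sigma_\rho(\xi)$, we have
\[
\limsup_{k\to\infty}\sum_{s\in\mathcal B_k}\omega_s\frac{v(s)}k\le\sum_\rho\sigma_\rho(\xi)\,v(D_\rho)+\frac\kappa p\,a(v).
\]
If all the $\varphi_s$ are invariant under a subtorus of $T$, it suffices to take the maximum over the rays outside the cocharacter lattice of that subtorus.
\end{prop}

\begin{proof}
By equidistribution, $\sum_s\omega_su_s/k\to b(\xi)$. The exponents $\alpha_s$ are bounded, so
\[
v(s)=\sum_\rho\big(\la u_s,\rho\ra+k\ell_\rho\big)v(D_\rho)+v(\varphi_s)+O(1),
\]
uniformly in $s$ and $k$. Every monomial of $s$ satisfies \eqref{eq:basis}. Hence
\[
-\ord_{D_\rho}\varphi_s\le\la u_s,\rho\ra+k\ell_\rho+O(1).
\]
Now apply Lemma \ref{lem:key} with the coefficients $\omega_s/k$. For the last statement, note that $\ord_{D_\rho}\varphi_s=0$ if $\varphi_s$ is invariant under the one-parameter subgroup $\rho$.
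\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

First let $F$ be of Fermat type, and let $v$ be the $\BH$-minimizer of $X$. By uniqueness, $v$ is $\Gamma$-invariant. So the basis $\mathcal B_k$ of $R_k$, constructed with $\theta=0$ and $\xi=\xi_0$, is compatible with $v$.

We have $\kappa\le1$ by Lemma \ref{lem:Phi}(2). Proposition \ref{prop:basis} and \eqref{eq:A2} therefore give
\[
\limsup_{k\to\infty}\sum_s\omega_s\frac{v(s)}k\le A(v).
\]
By Jensen's inequality,
\[
\log\Big(\frac1{N_k}\sum_se^{-v(s)/k}\Big)\ge\log\Big(\frac1{N_k}\sum_se^{-\la u_s,\xi_0\ra/k}\Big)+\sum_s\omega_s\frac{\la u_s,\xi_0\ra-v(s)}k.
\]
Lemma \ref{lem:Phi}(1) gives $\la b(\xi_0),\xi_0\ra=-(p-1)\psi(\xi_0)$. Letting $k\to\infty$, we obtain
\[
h(X)=\tilde\beta(v)\ge\Phi(\xi_0).
\]

Let $U\subseteq W^\circ$ be the set of those $F$ which satisfy the hypotheses of Lemma \ref{lem:val} for $\xi_0$ and have $h(X)\ge\Phi(\xi_0)$. These conditions are open, the last one by Theorem \ref{thm:known2}(3). They hold for every Fermat member, by the above and Lemma \ref{lem:disc}.

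For $F\in U$, Lemma \ref{lem:val} gives $\tilde\beta(v_{\xi_0})=\Phi(\xi_0)\le h(X)$. Hence $v_{\xi_0}$ is the $\BH$-minimizer, and its central fiber is $X_{\xi_0}$. \qed

\section{The soliton limits}

Let $C\subseteq N_\IR$ be the normal cone of $\Theta$. It contains $\xi_0$, and $\eta$ lies in its relative interior. Let $N_\Theta$ be its linear span, and let $\IT\subseteq T$ be the corresponding subtorus.

The $\psi_j$ are linear on $C$. So for a monomial of $F_j$, the $\xi$-weight minus $p\psi_j(\xi)$ is a non-negative linear function of $\xi\in C$. If it vanishes at $\eta$, it vanishes on all of $C$. It follows that $\IT$ acts on $X_\eta$, and that $(F^{\xi_0})^\eta=F^\eta$.

Thus $\eta$ defines an equivariant degeneration of $X_{\xi_0}$ to $X_\eta$ inside $E$. It is special whenever $X_\eta$ is klt. This holds for Fermat members by Lemma \ref{lem:disc}, and hence for general members. By Theorem \ref{thm:known2}(4), it remains to prove that $(X_\eta,\xi_0)$ is weighted K-polystable.

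\subsection{Fermat covers}

\begin{prop}\label{prop:poly}
If $F$ is of Fermat type, then $(X_\eta,\xi_0)$ is weighted K-polystable.
\end{prop}

\begin{proof}
The quotient of $X_\eta$ by $\Gamma$ is the map $[p]\circ\pi\colon X_\eta\to Y$. It is crepant for the log Fano pair $(Y,\Delta)$, where
\[
\Delta=\Big(1-\frac1p\Big)\Big(D+\sum_j\dv f_j^\eta\Big).
\]
The anticanonical ring of this pair is $R^\Gamma$. We let $\IT$ act on the pair through the quotient map.

Let $v'$ be a $\IT$-invariant quasi-monomial valuation on the quotient, and let $v$ be an extension to $X_\eta$. Then $A_{Y,\Delta}(v')=A_{X_\eta}(v)$. Choose the basis \eqref{eq:s} of $R_k^\Gamma$ inside the $\IT$-weight spaces, with $\xi=\xi_0$. Then the $\varphi_s$ are $\IT$-invariant, and the left side in Proposition \ref{prop:basis} is $S^g(v')$.

Since $q$ lies in the relative interior of $\Theta$, we have
\begin{equation}\label{eq:strict}
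\la q,\zeta\ra>\psi^\eta(\zeta)\ge\psi(\zeta)\qquad\text{for all }\zeta\notin N_\Theta.
\end{equation}
So $\sigma_\rho(\xi_0)<1$ for every ray $\rho\notin N_\Theta$, and Proposition \ref{prop:basis} holds with some $\kappa<1$. Together with \eqref{eq:A2}, this gives
\[
A_{Y,\Delta}(v')-S^g(v')\ge\frac{1-\kappa}p\,a(v)+(p-1)\big(\la q,\tau(v)\ra-\psi^\eta(\tau(v))\big)\ge0.
\]
If the left side vanishes, then $a(v)=0$, and $\tau(v)\in N_\Theta$ by \eqref{eq:strict}. So $v'$ is induced by a real cocharacter of $\IT$.

By Theorem \ref{thm:known1}, the pair $(Y,\Delta)$ admits a K\"ahler-Ricci soliton. Its pullback is a soliton on $(X_\eta,\xi_0)$.
\end{proof}

\subsection{Very general covers}

\begin{lem}\label{lem:aut}
If $F$ is of Fermat type and $p\ge3$, then $\IT$ is a maximal torus of $\Aut(X_\eta)$.
\end{lem}

\begin{proof}
The Lie algebra $\mathfrak g$ of the centralizer of $\IT$ is reductive by Theorem \ref{thm:known1}(2). It is graded by the characters of $\Gamma$, and we write $\mathfrak g=\bigoplus_\nu\mathfrak g_\nu$. A $\Gamma$-invariant vector field descends to a vector field on $Y$ tangent to $D$ and to each $\dv f_j^\eta$. Hence $\mathfrak g_0=\operatorname{Lie}\IT$, which is central in $\mathfrak g$.

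Let $\nu\ne0$. The inertia groups of the ramification divisors of $X_\eta\to X_\eta/\Gamma$ have order $p$. They generate $\Gamma$, since the rays generate $N$ and each $B_j$ is non-empty. So $\nu$ is non-trivial on the inertia group of some ramification divisor.

Near a general point of this divisor, choose coordinates $z,y_1,y_2,\dots$ in which the inertia group acts only on $z$. The elements of $\mathfrak g_\nu$ are sums of terms
\[
z^m\Big(g_0(y)\,z\partial_z+\sum_ig_i(y)\,\partial_{y_i}\Big),\qquad m\ge-1,
\]
where $m$ lies in a fixed non-zero class modulo $p$.

Since $p\ge3$, this class differs from $-1$ for at least one of $\nu$ and $-\nu$, say for $\nu$. Then $m\ge1$. So every $e\in\mathfrak g_\nu$ raises the vanishing order of pluri-anticanonical sections along $\{z=0\}$, and is therefore nilpotent.

If $e\ne0$, the Jacobson-Morozov theorem gives $x\in\mathfrak g$ with $[x,e]=2e$. The component of $x$ in $\mathfrak g_0$ satisfies the same equation, which is impossible because $\mathfrak g_0$ is central. So $\mathfrak g_\nu=0$. The trace form pairs $\mathfrak g_\nu$ perfectly with $\mathfrak g_{-\nu}$, so $\mathfrak g_{-\nu}=0$ as well. Hence $\mathfrak g=\operatorname{Lie}\IT$.
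\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
By Proposition \ref{prop:poly}, we may assume that $p\ge3$ and that $F$ is very general. Let $0\ne s\in H^0(X_\eta,-kK_{X_\eta})$ be invariant for the canonical $\IT$-linearization, and let $\epsilon>0$ be small and rational. Consider the triple $\big(X_\eta,\frac\epsilon k\dv s,\frac{\xi_0}{1-\epsilon}\big)$. It is weighted K-semistable if and only if
\begin{equation}\label{eq:pert}
A(v)-\epsilon\,\frac{v(s)}k-(1-\epsilon)S^g(v)\ge0
\end{equation}
for all $\IT$-invariant $v$.

We first check this on a fixed Fermat member. There the left side of \eqref{eq:pert} is unchanged by twisting. By Lemma \ref{lem:aut} and Theorem \ref{thm:known1}(3), we may thus assume that $S^g(v)\le(1-\epsilon_0)A(v)$. We also have $v(s)/k\le A(v)/\alpha$, where $\alpha>0$ is the $\alpha$-invariant. So \eqref{eq:pert} holds for all $k$ and $s$ once $\epsilon<\epsilon_0\alpha$. Fix such an $\epsilon$.

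For each $k$, the possible divisors $\dv s$ form a projective bundle over the open set of those $F$ for which $X_\eta$ is klt. By openness of semistability and properness of this bundle, \eqref{eq:pert} holds for all $s$ of degree $k$ when $F$ lies in a non-empty Zariski open set. Hence, for very general $F$, the pair $(X_\eta,\xi_0)$ is weighted K-semistable and \eqref{eq:pert} holds for all $k$ and $s$.

Suppose that it is not polystable. Take a non-product equivariant special test configuration whose valuation $v$ satisfies $A(v)=S^g(v)$. The torus $\IT\times\mathbb G_m$ acts on the central fiber with finite kernel, so its moment polytope has full dimension. The weighted barycenter $(0,S^g(v))$ is an interior point of this polytope. So there is an invariant section $s$, of some degree $k$, with $v(s)/k>S^g(v)$. This contradicts \eqref{eq:pert}.
\end{proof}

\section{The delta invariants of Fano covers}

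\begin{proof}[Proof of Theorem \ref{thm:delta}]
A prime divisor of $X$ lying over $D_\rho$ has $S$-invariant at least $\sigma_\rho(0)$, as one sees from the basis \eqref{eq:basis}. So $\delta(X)\le1/\sigma$.

Let $F$ be of Fermat type, and let $v$ be a $\Gamma$-invariant divisorial valuation on $X$. Proposition \ref{prop:basis} with $\xi=0$ and \eqref{eq:A1} with $\theta=0$ give
\[
S(v)\le\sigma\Big(v(D)+\frac{a(v)}p\Big)\le\sigma A(v).
\]
By \cite{Zhu21}, if $\delta(X)<1$, then $\delta(X)$ is the infimum of $A(v)/S(v)$ over such $v$. Hence
\[
\min\{1,\delta(X)\}=\min\{1,1/\sigma\}.
\]
By Theorem \ref{thm:known2}(3), the same equality holds for general $F$.

Finally, assume that $\sigma>1$, so that $\xi_0\ne0$. Write $\xi_0=\sum t_\rho\rho$ with $t_\rho>0$, summing over the rays of the smallest cone containing $\xi_0$. By Lemma \ref{lem:val},
\[
A(v_{\xi_0})=\sum t_\rho,\qquad S(v_{\xi_0})=\sum t_\rho\,\sigma_\rho(0).
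\]
The ratio is $1/\sigma$ exactly when $\sigma_\rho(0)=\sigma$ for all these rays.
\end{proof}

\section{Examples}

\subsection{Blowups of hypersurfaces}\label{ss:hyp}

Let $Y_n$ be the blowup of $\IP^n$ along $\{x_0=x_1=0\}$. Denote by $\rho_e$ the ray of the exceptional divisor, and by $\rho_i$ the ray of $\{x_i=0\}$. Take $c=1$, and let $A_1$ be the pullback of a hyperplane. Then $F$ is a form of degree $p$ in $x_0,\dots,x_n,w$, and $X$ is the manifold of Corollary \ref{cor:hyp}.

\begin{proof}[Proof of Corollary \ref{cor:hyp}]
Put $m=n+1-p$, so that $L=(m+1)A_1-D_{\rho_e}$. The function $z=\la u,\rho_e\ra+\ell_{\rho_e}$ on $P$ has density proportional to $(1+z)(m-z)^{n-2}$ on $[0,m]$. Let $\bar z(t)$ be its mean for the weight $e^{-tz}$. By symmetry, at $\xi=t\rho_e$ we have
\[
\sigma_{\rho_e}=\bar z(t),\qquad\sigma_{\rho_0}=\sigma_{\rho_1}=\frac{1+\bar z(t)}2,\qquad\sigma_{\rho_i}=\frac{m-\bar z(t)}{n-1}<1\quad(i\ge2).
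\]
The sign of $\bar z(0)-1$ is that of
\[
\int_0^m(z^2-1)(m-z)^{n-2}\,dz=\frac{m^{n-1}}{n-1}\Big(\frac{2m^2}{n(n+1)}-1\Big).
\]
So Theorem \ref{thm:delta} gives the claims about K-instability and $\delta$.

Assume that $\bar z(0)\ge1$. The function $\bar z$ decreases to $0$, so there is a unique $t_n\ge0$ with $\bar z(t_n)=1$. At $\xi=t_n\rho_e$, every $\sigma_\rho$ is at most $1$, with equality exactly for $\rho_e$, $\rho_0$ and $\rho_1$. By Lemma \ref{lem:Phi}(1), we get
\[
\xi_0=t_n\rho_e,\qquad\Theta=\Pi^{\rho_e}.
\]
Finally, $F^{\rho_e}=F(0,0,x_2,\dots,x_n,w)$ defines the cone over $Z$ with vertex a line. Now apply Theorem \ref{thm:main}.
\end{proof}

\subsection{Minimizers of higher rank}

From now on $p=3$, so that $m=n-2$. A direct computation gives
\begin{equation}\label{eq:zbar}
\bar z(0)=\frac{3(n-2)}{2(n+1)}.
\end{equation}
Hence $t_8=0$, and $t_n>0$ for $n\ge9$.

\begin{lem}\label{lem:trans}
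The numbers $t_n$, $n\ge9$, span an infinite dimensional vector space over $\IQ$.
\end{lem}

\begin{proof}
Let $f(z)=(z^2-1)(m-z)^{n-2}$. Integration by parts turns the equation $\int_0^mf(z)e^{-t_nz}dz=0$ into $G_n(t_n)=e^{-mt_n}Q_n(t_n)$, where
\[
G_n(t)=\sum_{i=0}^nf^{(i)}(0)\,t^{n-i},\qquad Q_n(t)=\sum_{i=n-2}^nf^{(i)}(m)\,t^{n-i}.
\]
The three coefficients of $Q_n$ have the same sign, so $Q_n(t_n)\ne0$. Thus
\[
e^{mt_n}=(Q_n/G_n)(t_n),
\]
and $t_n$ is transcendental by the Hermite-Lindemann theorem.

We claim that $G_n$ has at least $n/3$ distinct roots. It has degree $n$, and $G_n(0)\ne0$. Put
\[
J(t)=\frac{G_n(t)}{t^{n+1}}=\int_0^\infty f(z)e^{-tz}\,dz.
\]
For $g_3(z)=(z^2-1)(m-z)$, we have $(g_3f)'=g_2f$ with $g_2$ a quadratic polynomial. Taking Laplace transforms gives
\[
t\,g_3(-\partial_t)J-g_2(-\partial_t)J=g_3(0)f(0)\ne0.
\]
So $J$ has no zero of order greater than three, which proves the claim.

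Suppose that all the $t_n$ lie in the $\IQ$-span of real numbers $\tau_1,\dots,\tau_l$. Let $\mathcal V$ be a normal projective variety over $\overline\IQ$ with function field $\overline\IQ(\tau_1,\dots,\tau_l,e^{\tau_1},\dots,e^{\tau_l})$. Let $\Sigma$ be the finite set of prime divisors of $\mathcal V$ along which some $e^{\tau_i}$ has a zero or a pole.

A positive power of $(Q_n/G_n)(t_n)$ is a Laurent monomial in the $e^{\tau_i}$, so all its poles belong to $\Sigma$. On the other hand, $t_n$ is a non-constant function on $\mathcal V$. So distinct poles of $Q_n/G_n$ give distinct polar divisors of $(Q_n/G_n)(t_n)$. Hence $|\Sigma|\ge n/3-2$ for every $n$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rank}]
By Lemma \ref{lem:trans}, choose $n_1,\dots,n_r\ge9$ such that $t_{n_1},\dots,t_{n_r}$ are linearly independent over $\IQ$. Put $n_0=8$ and $Y=\prod_{i=0}^rY_{n_i}$. Let $A_1$ be the pullback of $\mathcal O(1,\dots,1)$ from $\prod_i\IP^{n_i}$. Let $X\to Y$ be a triple cover of Fermat type, given by
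\[
w^3=\sum a_{j_0\dots j_r}\,x_{0,j_0}^3\cdots x_{r,j_r}^3.
\]
All the coefficients are non-zero. The map from $X$ to any proper subproduct of $\prod_i\IP^{n_i}$ has connected fibers, while the map to the full product has degree three.

(1) By Blanchard's lemma, $\Aut^0(X)$ acts on each $\IP^{n_i}$. The action on the product is faithful, and it preserves the branch equation up to a scalar. For $j\ne j'$, the vector fields $x_{i,j'}\partial/\partial x_{i,j}$ send this equation to polynomials with pairwise disjoint supports, none of which contains a cube. So $\Aut^0(X)$ acts diagonally. Since all the coefficients are non-zero, it is trivial, and $\Aut(X)$ is finite.

Suppose that $X=X'\times X''$, with both factors of positive dimension. A fibration of $X$ onto a projective space factors through one of the two factors. Hence $X'$ and $X''$ map to complementary proper subproducts of $\prod_i\IP^{n_i}$. These maps are generically finite with connected fibers, so they are birational. Then $X\to\prod_i\IP^{n_i}$ is birational, which is false.

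(2) Both $P$ and $\Pi$ are products, so $\Phi$ is the sum of the functions attached to the factors. Let $\rho_{e,i}$ be the exceptional ray of the $i$-th factor. By Section \ref{ss:hyp}, we have
\[
\xi_0=\sum_{i=1}^rt_{n_i}\rho_{e,i},\qquad\text{and we may take}\qquad\eta=\sum_{i=0}^r\rho_{e,i}.
\]
By Theorem \ref{thm:main}, the $\BH$-minimizer has rational rank $r$. The numbers $\sigma_{\rho_{e,i}}(0)$ are distinct by \eqref{eq:zbar}. So for $r\ge2$ the minimizer does not compute $\delta(X)$, by Theorem \ref{thm:delta}.

(3) By Theorems \ref{thm:main} and \ref{thm:limit}, the optimal degeneration is $X_{\xi_0}$ and the soliton limit is $X_\eta$. Their equations are obtained by setting $x_{i,0}=x_{i,1}=0$, for $i\ge1$ and for $i\ge0$ respectively.

For each such index $i$, the branch divisor has multiplicity three along $\{x_{i,2}=\dots=x_{i,n_i}=0\}$. The complement of these loci is a vector bundle over a closed toric stratum. There the branch divisor is the pullback of a smooth divisor on that stratum.

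So the singular loci of $X$, $X_{\xi_0}$ and $X_\eta$ have $0$, $r$ and $r+1$ irreducible components respectively.
\end{proof}

\end{document}
```
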